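# Self Diffusion with Long Range Jumps: Corrections to Mean Field at Every Order

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider a tagged particle in the symmetric exclusion process with jumps distributed uniformly over $N$ sites. Asselah, Brito and Lebowitz showed that $F_N(\rho)=N[1-\rho-D_N(\rho)/D_N(0)]/(\rho(1-\rho))$, where $D_N$ is the self diffusion coefficient, stays between two positive constants. We prove that $F_N(\rho)=K/(2-\rho)+O(1/N)$ with an explicit $K$, uniformly in the density, the dimension and the jump set. This is the first of an infinite sequence of results. For every $k$, the variational bound obtained from polynomials of degree $k-1$ exceeds $D_N(\rho)/D_N(0)$ by $(\rho(1-\rho)/N)^k[\Phi_k(\rho)+O(1/N)]$, where $\Phi_k$ is an explicit integral with a positive long range limit. The case $k=2$ gives the leading error of the Nakazato–Kitahara formula. In three or more dimensions the bounds converge geometrically, and $D_N$ is real analytic on $[0,1)$.

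## 1. Introduction

Transport coefficients of interacting particle systems can rarely be computed. One exception is the mean field limit, in which each particle has so many neighbors that correlations disappear. It is then natural to ask whether the correlations can be restored order by order in the inverse number of neighbors, with control of the remainder.

This article does so for self diffusion in the simple exclusion process. If $X(t)$ is the position of a tagged particle in the stationary system of density $\rho$, the self diffusion coefficient in the direction of a unit vector $e$ is

$$
D(\rho)=\lim_{t\to\infty}\frac1{2t}\big\langle[e\cdot(X(t)-X(0))]^2\big\rangle. \tag{1.1}
$$

Mean field theory gives $D(\rho)=(1-\rho)D(0)$. The true value is smaller, because a particle that has just jumped leaves a hole into which it may return.

Asselah, Brito and Lebowitz [1] found the order of magnitude of this effect for long jumps. We determine its exact asymptotic form, and that of each further correction due to correlations with two, three or more other particles. Section 2 describes the model and earlier work, and Section 3 states the results. The proofs are in the Appendix.

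## 2. The Lattice Model

**a) Dynamics**

Let $U=-U$ be a finite subset of $\mathbb Z^d_*=\mathbb Z^d\setminus\{0\}$ which generates $\mathbb Z^d$, and let $N=|U|$. For each $y\in U$, a particle at $x$ jumps to $x+y$ at rate $1/N$ if that site is empty. We assume $N\ge4$, which excludes only nearest neighbor jumps in one dimension. The triangular lattice is included by a linear change of coordinates.

We write $D_N$ for (1.1), and set

$$
v=1-\rho,\qquad \chi=\rho(1-\rho),\qquad \ell(y)=\frac{e\cdot y}{\sqrt{2D_N(0)}},
$$

so that $N^{-1}\sum_{y\in U}\ell(y)^2=1$.

Kipnis and Varadhan [2] proved that the limit (1.1) exists. It is given by Spohn's variational formula [3] (see also [6]):

$$
D_N(\rho)/D_N(0)=\inf_{f\ \rm local}Q(f), \tag{2.1}
$$

$$
Q(f)=\frac1N\sum_{y\in U}E\big[(1-\eta_y)(\ell(y)+f(\tau_y\eta)-f(\eta))^2\big]
+\frac1{2N}\sum_{\substack{x,x'\ne0\\ x'-x\in U}}E\big[(f(\eta^{xx'})-f(\eta))^2\big].
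$$

Here $\eta\in\{0,1\}^{\mathbb Z^d_*}$ is the configuration seen from the tag, and $E$ is the Bernoulli expectation at density $\rho$. The configuration $\eta^{xx'}$ has the occupations of $x$ and $x'$ exchanged, and $\tau_y\eta$ is the configuration seen after the tag has jumped by $y$. Formula (2.1) is the only result on the exclusion process that our proofs use.

**b) Dependence on the Density**

The self diffusion coefficient enters the hydrodynamic equations for colored particles [4], which has motivated the study of its regularity. Varadhan [5] proved Lipschitz continuity for $d\ge3$. Landim, Olla and Varadhan [6] proved that it is $C^\infty$ on $[0,1]$, and gave a recursion for its Taylor coefficients at the endpoints. Mason, Jack and Bruna [7] used the endpoint behavior to construct a cubic approximation.

For nearest neighbor jumps the classical approximation is that of Nakazato and Kitahara [8],

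$$
\frac{D^{NK}(\rho)}{D(0)}=(1-\rho)\Big[1-\frac{2\alpha\rho}{2-\rho-(2-3\rho)\alpha}\Big], \tag{2.2}
$$

where $\alpha$ is a lattice constant. Related theories and extensions are in [9]. Formula (2.2) is correct to first order at $\rho=0$ and at $\rho=1$. We do not know of an earlier rigorous determination of its error at intermediate densities.

For long jumps, it was proved in [1] that, when $U$ is a cube with its center removed,

$$
0<c_1\le F_N(\rho):=\frac N\chi\Big[1-\rho-\frac{D_N(\rho)}{D_N(0)}\Big]\le c_2, \tag{2.3}
$$

with constants that may depend on $d$. The simulations in [1] suggested that $F_N$ stabilizes as $N$ grows. They also suggested that it is linear in $\rho$, with an intercept that depends on the dimension and a slope that does not. To our knowledge, (2.3) has not been sharpened since.

**c) Polynomial Approximations**

Let $D_N^{(k)}(\rho)$ be obtained by restricting (2.1) to polynomials of degree at most $k$ in the occupation variables. Then

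$$
(1-\rho)D_N(0)=D_N^{(0)}(\rho)\ge D_N^{(1)}(\rho)\ge\cdots,\qquad D_N^{(k)}(\rho)\downarrow D_N(\rho).
$$

Truncation in the degree was used by Landim, Quastel, Salmhofer and Yau [10] for the asymmetric exclusion process. Arita, Krapivsky and Mallick [11] used restricted test functions to bound bulk diffusion coefficients, and proposed doing the same for self diffusion.

We measure the error of the truncation by

$$
F_{N,k}(\rho)=\Big(\frac N\chi\Big)^k\,\frac{D_N^{(k-1)}(\rho)-D_N(\rho)}{D_N(0)},\qquad k\ge1,\quad 0<\rho<1. \tag{2.4}
$$

Thus $F_{N,1}=F_N$.

## 3. Corrections for Long Range Jumps

An integral without a domain is over copies of $[-\pi,\pi]^d$, each with the measure $d\xi/(2\pi)^d$. Put

$$
\hat p(\xi)=\frac1N\sum_{y\in U}\cos(\xi\cdot y),\qquad \omega=1-\hat p,\qquad s(\xi)=\frac1N\sum_{y\in U}\ell(y)\sin(\xi\cdot y),
$$

and let

$$
K=2N\int \frac{s^2}{\omega}.
$$

Our first result replaces (2.3) by bounds whose ratio tends to one.

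**Proposition 1.** *For every $d$ and $U$ one has $1\le K\le8$. If $N\ge6$, then for all $0<\rho<1$,*

$$
\frac N{N+4}\cdot\frac K{2-\rho}\ \le\ F_N(\rho)\ \le\ \frac{N(N+2)}{(N-3)(N-4)}\cdot\frac K{2-\rho}. \tag{3.1}
$$

The denominator $2-\rho=1+v$ has a simple meaning. A density fluctuation seen from the tag moves at rate $1$ through the jumps of the other particles, and at rate $v$ through the jumps of the tag.

For the higher orders, define

$$
\Omega_k(\xi_1,\dots,\xi_k)=\sum_{j=1}^k\omega(\xi_j)+v\,\omega(\xi_1+\dots+\xi_k).
$$

Let $\psi_1=s/\Omega_1$ and, for $k\ge2$,

$$
\psi_k=\frac1{\Omega_k}\sum_{j=1}^k\big[\omega(\xi_1+\dots+\xi_k)-\omega(\xi_j)\big]\,\psi_{k-1}\big((\xi_i)_{i\ne j}\big). \tag{3.2}
$$

Finally, set

$$
\Phi_k(\rho)=\frac{2N^k}{k!}\int\Omega_k\psi_k^2. \tag{3.3}
$$

In particular, $\Phi_1=K/(2-\rho)$. The main result is the following.

**Proposition 2.** *For each $k\ge1$ there is a constant $C_k$, depending on $k$ alone, such that for all $d$, all $U$ and all $0<\rho<1$,*

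$$
0\le F_{N,k}(\rho)\le32^k(k!)^3,\qquad |F_{N,k}(\rho)-\Phi_k(\rho)|\le \frac{C_k}N. \tag{3.4}
$$

Now let $V\subset\mathbb R^d$ be a symmetric compact convex set with nonempty interior, and take $U=nV\cap\mathbb Z^d_*$. This covers the cubes of [1] and the neighborhoods simulated there. Define $\Phi_k^V$ and $K^V$ by the formulas above, with three changes:

- averages over $U$ become averages over $V$, including in the normalization of $\ell$;
- the prefactors $N$ become the volume $|V|$;
- each $\xi_j$ ranges over $\mathbb R^d$.

**Proposition 3.** *For each $k\ge1$, $F_{N,k}\to\Phi_k^V$ as $n\to\infty$, uniformly in $\rho$. The function $\Phi_k^V$ is continuous and strictly positive on $[0,1]$. In particular,*

$$
\lim_{n\to\infty}F_N(\rho)=\frac{K^V}{2-\rho}. \tag{3.5}
$$

Thus a two-sided bound like (2.3) holds at every order, and each additional degree gains exactly one factor $\rho(1-\rho)/N$.

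The limit (3.5) confirms the stabilization seen in [1], but not the linearity. It is strictly convex, although it stays within $0.05K^V$ of a straight line. It doubles between $\rho=0$ and $\rho=1$, so its mean slope equals its intercept $K^V/2$. For cubes, $K^V$ decreases strictly with $d$ and tends to $2$ (Appendix i). Hence the slope does depend on the dimension.

The first two orders can be written out completely. Let $\Gamma$ be the matrix

$$
\Gamma(y,z)=\int\frac{\sin(\xi\cdot y)\sin(\xi\cdot z)}{\omega(\xi)},\qquad y,z\in U,
$$

acting on odd functions on $U$ with the scalar product $\langle u,u'\rangle=N^{-1}\sum_Uuu'$. Then $K=2\langle\ell,\Gamma\ell\rangle$. We show in Appendix d that $\frac12\le\Gamma\le4$ and

$$
\frac{D_N^{(1)}(\rho)}{D_N(0)}=1-\rho-2\chi\Big\langle\ell,\big[(2-\rho)N\Gamma^{-1}-(2-3\rho)\big]^{-1}\ell\Big\rangle. \tag{3.6}
$$

Expanding (3.6) and using (3.4) with $k=2$ gives, with an absolute constant in the remainder,

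$$
F_N(\rho)=\frac K{2-\rho}+\frac1N\Big[\frac{2(2-3\rho)}{(2-\rho)^2}\|\Gamma\ell\|^2+\rho(1-\rho)\Phi_2(\rho)\Big]+O(N^{-2}). \tag{3.7}
$$

**Remark.** Since the constants do not depend on $d$, Proposition 2 also applies to nearest neighbor jumps in high dimension, where $N=2d$. There $\ell$ is an eigenvector of $\Gamma$, and (3.6) is exactly (2.2), with $\alpha=K/2N$. We obtain (Appendix i), uniformly in $\rho$ as $d\to\infty$,

$$
\frac{D^{NK}(\rho)-D(\rho)}{D(0)}=\frac{\rho^2(1-\rho)^2}{d^2(2-\rho)^2(3-\rho)}\,(1+o(1)). \tag{3.8}
$$

In transient dimensions the factorials in (3.4) can be removed. Let $\Lambda=N\int\hat p^2/\omega$, which is finite for $d\ge3$.

**Proposition 4.** *Let $d\ge3$ and $\beta=(16+6\Lambda)/N$. For every $U$ and every $k\ge1$,*

$$
0\le\frac{D_N^{(k-1)}(\rho)-D_N(\rho)}{D_N(0)}\le(1-\rho)\Big(\frac{\rho\beta}{1+\rho\beta}\Big)^k. \tag{3.9}
$$

*For $U=nV\cap\mathbb Z^d_*$ one has $\beta=O(1/N)$. Moreover, for every $U$, the function $D_N$ is real analytic on $[0,1)$.*

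The last statement includes nearest neighbor jumps. In this range of $d$ and $\rho$ it strengthens the smoothness proved in [6]. We make no claim about analyticity at $\rho=1$ or for $d\le2$.

## Appendix. Proofs of the Propositions

In a) to f), $C$ denotes a constant depending only on the degree $k$. A quadratic form and its bilinear form are denoted by the same letter.

**a) Decomposition by degree.**

As in [6, 12], we expand a local function as $\sum_Af(A)r_A$ in the orthonormal basis

$$
r_A=\prod_{x\in A}\frac{\eta_x-\rho}{\sqrt\chi},\qquad A\subset\mathbb Z^d_*\ \text{finite}.
$$

Let $f_k$ be the restriction of the coefficients to sets with $k$ points, which we call $k$-sets. For a finitely supported function $f$ on $k$-sets, $k\ge1$, define

$$
b(x,x')=\sum_{A\ni x,\ A\not\ni x'}(f(A^{xx'})-f(A))^2,\qquad
\mathcal E(f)=\frac1N\sum_{\substack{x,x'\ne0\\x'-x\in U}}b(x,x').
$$

For $y\in U$ and $y\notin A$, let

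$$
\begin{aligned}
Sf(y,A)&=f(A-y)-f(A), && |A|=k,\\
Rf(y,A)&=f\big((A-y)\cup\{-y\}\big)-f\big(A\cup\{y\}\big), && |A|=k-1.
\end{aligned}
$$

Functions of $(y,A)$ carry the norm $\|h\|^2=N^{-1}\sum_{y\in U}\sum_{A\not\ni y}h(y,A)^2$.

When $\eta_y=0$ we have $r_{\{y\}}=-\sqrt{\rho/v}$. Hence any local $g$ satisfies

$$
E[(1-\eta_y)g^2]=\sum_{A\not\ni y}\big(\sqrt v\,g(A)-\sqrt\rho\,g(A\cup\{y\})\big)^2.
$$

The map $\tau_y$ is induced by the permutation $\sigma_y$ of $\mathbb Z_*^d$ given by $\sigma_yx=x-y$ for $x\ne y$, and $\sigma_yy=-y$. The coefficients of $f(\tau_y\eta)$ are therefore $f(\sigma_yA)$. With the convention $Sf_0=\ell$, this gives

$$
Q(f)=\sum_{j\ge0}\|\sqrt v\,Sf_j-\sqrt\rho\,Rf_{j+1}\|^2+\sum_{j\ge1}\mathcal E(f_j). \tag{A.1}
$$

Let $q$ be the quadratic form obtained from (A.1) by replacing $\ell$ with $0$. Different degrees are coupled only through $R$, and we show next that $R$ is small.

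**b) Path estimates.**

**Lemma 1.** *For $f$ on $k$-sets, $\|Sf\|^2\le k\mathcal E(f)$. The best constant $\beta_k$ in $\|Rf\|^2\le\beta_k\mathcal E(f)$ satisfies*

$$
\beta_k\le\frac{(k+3)^2}{N-k-1}\quad\text{if } N\ge k+2,\qquad \beta_k\le\frac{32k^2}N\quad\text{in all cases}.
$$

*Proof.* We first note that $\sqrt b$ satisfies the triangle inequality. To transfer a particle from $x$ to an empty site $x'$ through a third site $m$, make the two moves $x\to m$ and $m\to x'$. Make them in this order if $m$ is empty, and in the opposite order otherwise. The set from which either move is made determines the initial set. Minkowski's inequality then gives the claim.

For $y,z\in U$ with $z\ne\pm y$, the path

$$
y,\quad y+z,\quad z,\quad z-y,\quad -y
$$

avoids the origin and has its steps in $U$. Each of its four bonds determines $(y,z)$. Summing over such pairs $(y,z)$, we get

$$
\sum b(y,y+z)\le N\mathcal E(f),\qquad \sum b(z,-y)\le4N\mathcal E(f),\qquad \sum b(y,-y)\le16N\mathcal E(f). \tag{A.2}
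$$

Fix $y$, and choose a translation invariant total order on $\mathbb Z^d$ in which $y>0$. Transform a $k$-set $B$ into $\sigma_yB$ by moving its points one at a time, starting with the smallest. Since $\sigma_yx<x$ and $\sigma_y$ is injective, every target is empty. The current set and the moving point determine $B$, because the points already moved are exactly those below the moving point. By Schwarz's inequality,

$$
\sum_B(f(\sigma_yB)-f(B))^2\le k\sum_{x\ne0}b(x,\sigma_yx).
$$

If the sum on the left is restricted to $B\not\ni y$, the term $x=y$ is not needed. Averaging over $y$ then gives the bound on $S$. The sets $B\ni y$ give, by (A.2),

$$
\beta_k\le k\Big(1+\frac{16}{N-2}\Big)\le9k.
$$

Now suppose $N\ge k+2$. Given $(y,A)$ with $|A|=k-1$, at least $N-k-1$ points $z\in U$ satisfy $z\ne\pm y$ and $y+z\notin A$. For each of them,

$$
\begin{aligned}
Rf(y,A)={}&\big[f(A\cup\{y+z\})-f(A\cup\{y\})\big]+Sf(y,A\cup\{y+z\})\\
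&+\big[f((A-y)\cup\{-y\})-f((A-y)\cup\{z\})\big].
\end{aligned}
$$

Sum the square of each of the three terms over the triples $(y,A,z)$. By (A.2), the first and third sums are at most $N\mathcal E(f)$ and $4N\mathcal E(f)$. A pair $(y,A\cup\{y+z\})$ comes from at most $k$ triples, so the second sum is at most $kN\|Sf\|^2\le k^2N\mathcal E(f)$. Minkowski's inequality gives

$$
(N-k-1)N\|Rf\|^2\le(1+k+2)^2N\mathcal E(f).
$$

This is the first bound on $\beta_k$, and it implies the second when $N\ge2k+2$. Otherwise $N\le2k$, since $N$ is even, and then $9k\le18k^2/N$. ∎

**c) Recursion in the degree.**

Let $\mathcal H_k$ be the completion of the finitely supported functions on $k$-sets in the norm $\sqrt{\mathcal E}$. By Lemma 1, $S$ and $R$ extend to $\mathcal H_k$, and $Q$ has a unique minimizer $f^{(k)}$ on $\mathcal H_1\oplus\dots\oplus\mathcal H_k$. Put

$$
m_k=\frac{D_N^{(k)}(\rho)}{D_N(0)},\qquad \epsilon_k=m_k-\frac{D_N(\rho)}{D_N(0)},\qquad h_k=Sf^{(k)}_k,\qquad h_0=\ell.
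$$

By (A.1) and the minimality of $f^{(k)}$, every finite sequence $g=(g_1,g_2,\dots)$ satisfies

$$
Q(f^{(k)}+g)=m_k-2\sqrt\chi\,\langle h_k,Rg_{k+1}\rangle+q(g). \tag{A.3}
$$

We have $q(g)\ge\|Rg_{k+1}\|^2/\beta_{k+1}$, and also $q(g)\ge(\rho+1/\beta_1)\|Rg_1\|^2$. Taking the infimum over $g$ gives

$$
\epsilon_k\le\chi\beta_{k+1}\|h_k\|^2,\qquad \epsilon_0\le\frac{\chi\beta_1}{1+\rho\beta_1}. \tag{A.4}
$$

On $\mathcal H_k$ define the two forms

$$
a(g)=\mathcal E(g)+v\|Sg\|^2,\qquad a^\sharp(g)=\min_{g_1,\dots,g_{k-1}}q(g_1,\dots,g_{k-1},g,0,\dots).
$$

Dropping nonnegative terms gives a lower bound on $a^\sharp$, and choosing $g_1=\dots=g_{k-1}=0$ gives an upper bound:

$$
0\le a^\sharp(g)-a(g)\le\beta_k\mathcal E(g). \tag{A.5}
$$

Now use (A.3) with $k-1$ in place of $k$, and minimize over $g$ of degree at most $k$. The rescaled top component $w_k=(N/\chi)^{k/2}f^{(k)}_k$ then satisfies, with $Sw_0=\ell$,

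$$
a^\sharp(w_k,g)=\sqrt N\,\langle Sw_{k-1},Rg\rangle\quad(g\in\mathcal H_k),\qquad
\epsilon_{k-1}-\epsilon_k=\Big(\frac\chi N\Big)^ka^\sharp(w_k). \tag{A.6}
$$

In particular, $\epsilon_{k-1}-\epsilon_k\ge a(f_k^{(k)})\ge(1/k+v)\|h_k\|^2$. Combining this with (A.4), we obtain

$$
\epsilon_k\le t_k(\epsilon_{k-1}-\epsilon_k),\qquad t_k=\frac{k\chi\beta_{k+1}}{1+kv}\le\min(k\chi,\rho)\,\beta_{k+1}. \tag{A.7}
$$

Iteration gives $\epsilon_{k-1}\le(k-1)!\,\chi^k\beta_1\cdots\beta_k$. With Lemma 1, this proves the first part of (3.4). Applying that bound to $\epsilon_k$ in (A.6) yields

$$
|F_{N,k}-a^\sharp(w_k)|\le C/N. \tag{A.8}
$$

**d) Proof of Proposition 1 and of (3.6).**

In degree one, $\|Sf\|^2=\mathcal E(f)$ and $Rf(y)=f(-y)-f(y)$. The even part of $f$ can only increase $Q$, so we take $f$ odd and set $f(0)=0$. Write $u=f|_U$ and $\hat f(\xi)=\sum_xe^{i\xi\cdot x}f(x)$. Then

$$
Rf=-2u,\qquad \mathcal E(f)=2\int\omega|\hat f|^2-2\|u\|^2.
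$$

The entries of $\Gamma$ are finite, since $\sin^2(\xi\cdot y)\le2N\omega(\xi)$ for $y\in U$. Trigonometric polynomials are dense in $L^2(\omega\,d\xi)$, so for odd $h$ on $U$,

$$
\sup_f\Big\{2\sum_Uhf-\int\omega|\hat f|^2\Big\}=\int\frac{|\hat h|^2}\omega=N\langle h,\Gamma h\rangle.
$$

As $\omega\le2$, we have $\Gamma\ge\frac12$. By duality, the infimum of $\int\omega|\hat f|^2$ at fixed $u$ is $N\langle u,\Gamma^{-1}u\rangle$.

Since $u$ has mean zero, joining $y$ to $z$ through $y+z$ gives

$$
2N\sum_Uu^2=\sum_{y,z\in U}(f(y)-f(z))^2\le4\sum_{y,z\in U}(f(y+z)-f(y))^2\le8N\int\omega|\hat f|^2.
$$

Thus $\Gamma\le4$, and $1\le K\le8$.

At fixed $u$, the infimum of $Q$ is

$$
v+4\sqrt\chi\,\langle\ell,u\rangle+2\big\langle u,[(2-\rho)N\Gamma^{-1}-(2-3\rho)]u\big\rangle.
$$

The quadratic part is at least $4\|u\|^2/\beta_1$, so it is positive definite. Minimizing over $u$ gives (3.6).

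Since $|2-3\rho|\le2-\rho$ and $\Gamma\le4$, diagonalizing $\Gamma$ in (3.6) shows that

$$
\frac{K}{(2-\rho)(1+4/N)}\le\frac N\chi(\epsilon_0-\epsilon_1)\le\frac K{(2-\rho)(1-4/N)}.
$$

By (A.7), $\epsilon_0$ lies between $\epsilon_0-\epsilon_1$ and $(1+t_1)(\epsilon_0-\epsilon_1)$. Finally, $\chi/(2-\rho)\le1/5$ and $\beta_2\le25/(N-3)$, so $t_1\le5/(N-3)$. This proves (3.1). ∎

**e) The problem without hard core.**

We shall compare (A.6) with a problem in which points may coincide. Let $f$ be a finitely supported symmetric function of $\mathbf x\in(\mathbb Z^d)^k$. Write $\mathbf x+z^i$ for the tuple with $z$ added to its $i$th entry, and $\mathbf x-y$ for the tuple with $y$ subtracted from every entry. Define

$$
\bar{\mathcal E}(f)=\frac1{k!N}\sum_{\mathbf x}\sum_{i=1}^k\sum_{z\in U}(f(\mathbf x+z^i)-f(\mathbf x))^2,
$$

$$
\bar Sf(y,\mathbf x)=f(\mathbf x-y)-f(\mathbf x),\qquad \bar Rf(y,\mathbf x)=f(\mathbf x-y,-y)-f(\mathbf x,y).
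$$

In $\bar Rf$ the tuple $\mathbf x$ has $k-1$ entries. A function of $y\in U$ and a $j$-tuple has squared norm $(j!N)^{-1}\sum h^2$. Put $\bar a(f)=\bar{\mathcal E}(f)+v\|\bar Sf\|^2$.

Call a tuple *regular* if its entries are distinct and nonzero. Restricting $f$ to regular tuples gives a function $\pi f$ on $k$-sets. A difference of values of $f$ is called regular if both of its tuples are regular, and *singular* otherwise. For both $\bar S$ and $\bar R$, the term $(y,\mathbf x)$ is regular exactly when $0,y,x_1,x_2,\dots$ are distinct.

The regular terms of $\bar{\mathcal E},\bar S,\bar R$ reproduce $\mathcal E,S,R$ applied to $\pi f$. Let $\mathcal B(f)$ be the singular part of $\bar{\mathcal E}(f)+\|\bar Sf\|^2$.

**Lemma 2.** *One has $\|\bar Sf\|^2\le k\bar{\mathcal E}(f)$ and $N\|\bar Rf\|^2\le C\bar{\mathcal E}(f)$. The singular part of $N\|\bar Rf\|^2$ is at most $C\mathcal B(f)$.*

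*Proof.* For the first bound, shift the entries one at a time. For the second, use for each $z\in U$ the path

$$
(\mathbf x,y)\to(\mathbf x,y+z)\to(\mathbf x-y,z)\to(\mathbf x-y,z-y)\to(\mathbf x-y,-y).
$$

The second step is a term of $\bar Sf$, and the others are terms of $\bar{\mathcal E}(f)$. Each step determines $(\mathbf x,y,z)$. Applying Schwarz's inequality and averaging over $z$ therefore gains a factor $1/N$.

If two entries of $\mathbf x$ coincide, or if one equals $y$, then all four steps are singular. The remaining singular case, $x_i=0$, reduces to the case $x_i=y$ by the identity $\bar Rf(y,\mathbf x)=-\bar Rf(-y,\mathbf x-y)$. ∎

All these objects now extend to the completion $\bar{\mathcal H}_k$ in the norm $\bar{\mathcal E}^{1/2}$. Starting from $\bar Su_0=\ell$, define $u_k\in\bar{\mathcal H}_k$ by

$$
\bar a(u_k,f)=\sqrt N\,\langle\bar Su_{k-1},\bar Rf\rangle\qquad(f\in\bar{\mathcal H}_k). \tag{A.9}
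$$

By Lemma 2 and induction, $\bar a(u_k)\le C$.

Equation (A.9) can be solved by Fourier transformation, since $\bar a(f)=\frac2{k!}\int\Omega_k|\hat f|^2$. For $g$ of degree $k-1\ge1$, the substitution $(y,\mathbf x)\to(-y,\mathbf x-y)$ and the symmetry of $f$ give

$$
\begin{aligned}
\langle\bar Sg,\bar Rf\rangle&=-\frac2{(k-1)!N}\sum_{y,\mathbf x}(g(\mathbf x-y)-g(\mathbf x))f(\mathbf x,y)\\
&=\frac2{k!}\int\sum_j[\omega(\xi_1+\dots+\xi_k)-\omega(\xi_j)]\,\hat g\big((\xi_i)_{i\ne j}\big)\,\overline{\hat f}.
\end{aligned}
$$

This extends to $g\in\bar{\mathcal H}_{k-1}$, because the square of the bracket is at most $2k\sum_{i\ne j}\omega(\xi_i)$. In degree one, $\langle\ell,\bar Rf\rangle=-2i\int s\,\overline{\hat f}$. Comparing with (3.2) and (3.3), we find

$$
\hat u_k=-iN^{k/2}\psi_k,\qquad \bar a(u_k)=\Phi_k. \tag{A.10}
$$

**f) Restoring the hard core: proof of Proposition 2.**

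**Lemma 3.** *If $N\ge6k$, there is a bounded linear map $\iota:\mathcal H_k\to\bar{\mathcal H}_k$ such that $\pi\iota g=g$ and $\mathcal B(\iota g)\le C\mathcal E(g)/N$.*

*Proof.* It suffices to treat finitely supported $g$. Adjoin a coordinate $x_0$ for the tag, and regard a tuple as $(x_0,\dots,x_k)$ modulo common translations. Give this set the directed edges $\mathbf x\to\mathbf x+z^l$, labelled by $z\in U$ and $0\le l\le k$. The sum of the squared increments of $f$ over all edges is $k!N(\bar{\mathcal E}(f)+\|\bar Sf\|^2)$.

Initially $g$ is defined on the set where all the constraints $x_i\ne x_j$, $0\le i<j\le k$, hold. We remove these constraints one at a time. Let $Y$ be the current domain, and let $J$ be the sum of the squared increments over edges inside $Y$. Let $W$ be the set of vertices gained by removing the constraint $x_i\ne x_j$.

For any $\mathbf x\in Y\cup W$, the set $Z(\mathbf x)=\{z\in U:\mathbf x+z^i\in Y\}$ omits at most $k$ points of $U$. For $\mathbf x\in W$, define $g(\mathbf x)$ as the mean of $g(\mathbf x+z^i)$ over $Z(\mathbf x)$, and put

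$$
\delta(\mathbf x)=\sum_{z\in Z(\mathbf x)}(g(\mathbf x+z^i)-g(\mathbf x))^2.
$$

Then

$$
2|Z(\mathbf x)|\,\delta(\mathbf x)=\sum_{y,z\in Z(\mathbf x)}(g(\mathbf x+y^i)-g(\mathbf x+z^i))^2.
$$

For each $y$, at most $k$ values of $z$ have $\mathbf x+y^i+z^i\notin Y$, and likewise with $y$ and $z$ exchanged. These pairs contribute at most $4k\delta(\mathbf x)$. Join every other pair through $\mathbf x+y^i+z^i$. Each of the two edges used determines $(\mathbf x,y,z)$, because $x_i=x_j$. Therefore $(2N-6k)\sum_W\delta\le4J$, and so

$$
\sum_W\delta\le4J/N. \tag{A.11}
$$

Now take an edge $\mathbf x\to\mathbf x'$ with $\mathbf x\in W$ and $\mathbf x'\in Y\cup W$. Replace it by the path

$$
\mathbf x\to\mathbf x+z^i\to\mathbf x'+z^i\to\mathbf x',\qquad z\in Z(\mathbf x)\cap Z(\mathbf x').
$$

There are at least $N/2$ choices of $z$. Sum the squared increment of each step over all these edges and all $z$.

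- The first step gives at most $(k+1)N\sum_W\delta$.
- The second step determines $z$ and the original edge, so it gives at most $J$.
- The third step gives at most $(k+1)N\sum_W\delta$ from the edges with $\mathbf x'\in W$. It gives at most $2J$ from the others, since at most two edges lead from $W$ to a given vertex of $Y$.

By (A.11), the total is at most $CJ$. Dividing by the number of choices of $z$, we see that the new edges and their reverses increase $J$ by at most $CJ/N$.

Initially $J\le(k+1)!N\mathcal E(g)$, by Lemma 1. After $\binom{k+1}2$ removals we thus have a finitely supported extension, linear in $g$, with the required bound. We finally symmetrize it in $x_1,\dots,x_k$. This preserves the regular values and, by convexity, does not increase $\mathcal B$. ∎

Since $F_{N,k}$ and $\Phi_k$ are both bounded by $C$, we may assume $N\ge6k$ in proving the second part of (3.4). Schwarz's inequality on the singular terms, together with Lemma 2, gives

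$$
\begin{aligned}
|\bar a(f,f')-a(\pi f,\pi f')|&\le\sqrt{\mathcal B(f)\mathcal B(f')},\\
\sqrt N\,|\langle\bar Sf,\bar Rf'\rangle-\langle S\pi f,R\pi f'\rangle|&\le C\sqrt{\mathcal B(f)\mathcal B(f')}.
\end{aligned} \tag{A.12}
$$

In the second line the degree of $f$ is one less than that of $f'$.

We prove by induction on $k$ that

$$
\mathcal B(u_k)\le C/N,\qquad \mathcal E(\pi u_k-w_k)\le C/N^2. \tag{A.13}
$$

For $k=1$ the errors inherited from degree zero vanish, since $\bar Su_0=Sw_0=\ell$ has no singular terms.

Let $f=u_k-\iota\pi u_k$, so that $\pi f=0$. By (A.9), (A.12), Lemma 3 and the induction hypothesis,

$$
\bar a(f)=\sqrt N\,\langle\bar Su_{k-1},\bar Rf\rangle-\bar a(\iota\pi u_k,f)\le C\sqrt{\mathcal B(f)/N}.
$$

As $\mathcal B(f)\le(k+1)\bar a(f)$, we get $\mathcal B(f)\le C/N$. Lemma 3 gives the same bound for $\iota\pi u_k$, and the first part of (A.13) follows.

Next, test (A.9) with $\iota g$, where $g\in\mathcal H_k$. Both factors on the right of (A.12) are now small, and we obtain

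$$
|a(\pi u_k,g)-\sqrt N\,\langle S\pi u_{k-1},Rg\rangle|\le\frac CN\sqrt{\mathcal E(g)}.
$$

By (A.5), Lemma 1 and the induction hypothesis, we may replace $a$ by $a^\sharp$ and $\pi u_{k-1}$ by $w_{k-1}$, with errors of the same size. Subtracting (A.6) gives

$$
|a^\sharp(\pi u_k-w_k,g)|\le\frac CN\sqrt{\mathcal E(g)}.
$$

The choice $g=\pi u_k-w_k$ completes the induction.

It follows from (A.5), (A.12) and (A.13) that

$$
a^\sharp(w_k)=a(\pi u_k)+O(1/N)=\bar a(u_k)+O(1/N),
$$

with constants depending only on $k$. Together with (A.8) and (A.10), this proves Proposition 2. ∎

**g) Proof of Proposition 3.**

Replace each $\xi$ by $\xi/n$, and regard all functions as vanishing when some variable $\xi_j$ lies outside $[-\pi n,\pi n]^d$. We have $N/n^d\to|V|$. The rescaled functions $\hat p_n$ and $s_n$ converge pointwise to their continuum versions, being Riemann sums. By Parseval's identity their squared norms equal $n^d/N$, which tends to the squared norm $1/|V|$ of the limits. Hence they converge in $L^2$. By periodicity, the same holds for $\hat p_n(\xi+\zeta)$ at fixed $\zeta$, and its norm does not depend on $\zeta$.

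The set $U\cup\{0\}$ contains a centered cube of side proportional to $n$. Keeping only this cube in the sum that defines $\omega$, and using the formula for the Dirichlet kernel, we get for large $n$

$$
\omega_n(\xi)\ge c_V\min(1,|\xi|^2),\qquad \xi\in[-\pi n,\pi n]^d. \tag{A.14}
$$

Let $\rho_n\to\rho\in[0,1]$. We claim that the rescaled functions $\varphi_{k,n}=\sqrt{\Omega_k}\,\psi_k$, taken at density $\rho_n$, converge in $L^2(\mathbb R^{dk})$ to their continuum versions. They clearly converge almost everywhere.

For $k=1$, Schwarz's inequality gives $s^2\le2\omega$, so $\varphi_{1,n}$ is uniformly bounded on $|\xi|\le1$. Outside this ball, (A.14) gives $|\varphi_{1,n}|\le c_V^{-1/2}|s_n|$. The claim follows from the $L^2$ convergence of $s_n$.

For $k\ge2$, (3.2) reads $\varphi_{k,n}=T_n\varphi_{k-1,n}$, where

$$
T_n\varphi=\sum_j\frac{\hat p_n(\xi_j)-\hat p_n(\xi_1+\dots+\xi_k)}{\sqrt{\Omega_k}}\cdot\frac{\varphi}{\sqrt{\Omega_{k-1}}}\big((\xi_i)_{i\ne j}\big).
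$$

By Lemma 2 and the Fourier computation in e), the squared norm of $T_n$ on symmetric functions is at most $Cn^d/N$, which is bounded in $n$.

Suppose that $\varphi$ is bounded and has compact support not containing the origin. By (A.14), the denominators are then bounded below wherever the corresponding term is nonzero. The $L^2$ convergence of $\hat p_n$ and its translates, followed by dominated convergence in the remaining variables, shows that $T_n\varphi$ converges in $L^2$. Such $\varphi$ are dense, so $T_n$ converges strongly. This proves the claim by induction.

Consequently $\Phi_k(\rho_n)\to\Phi_k^V(\rho)$ whenever $\rho_n\to\rho$. This implies that $\Phi_k^V$ is continuous and that the convergence is uniform. Proposition 2 transfers the convergence to $F_{N,k}$.

For positivity, take $t>0$ small. In the continuum, $s(te)>0$ and $\omega(jte)>\omega(te)>0$ for $2\le j\le k$. Induction in (3.2) gives $\psi_k(te,\dots,te)>0$ for every $\rho\in[0,1]$. Since $\psi_k$ is continuous at this point, $\Phi_k^V(\rho)>0$. ∎

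**h) Proof of Proposition 4.**

We show that $\beta_k\le\beta$ for all $k$. Transience is used for a similar purpose in [12], and the first step below is a lattice version of the Hoffmann-Ostenhof inequality [13].

For $f$ on $k$-sets, put $\phi(x)=(\sum_{A\ni x}f(A)^2)^{1/2}$. The triangle inequality in $\ell^2$ gives $(\phi(x)-\phi(x'))^2\le b(x,x')$. Hence

$$
\mathcal E(\phi)\le\mathcal E(f).
$$

Directly from the definition of $R$, we also have $\|Rf\|^2\le\frac4N\sum_U\phi^2$.

Define $\phi(0)$ as the mean of $\phi$ over $U$, and let $\delta=\sum_U(\phi-\phi(0))^2$. Join $y$ to $z$ through $y+z$, unless $z=-y$. This gives

$$
2N\delta=\sum_{y,z\in U}(\phi(y)-\phi(z))^2\le4N\mathcal E(\phi)+4\delta.
$$

Thus $\delta\le4\mathcal E(\phi)$, and $\bar{\mathcal E}(\phi)=\mathcal E(\phi)+2\delta/N\le3\mathcal E(\phi)$. Moreover,

$$
N\phi(0)^2=N\Big|\int\hat p\,\hat\phi\Big|^2\le\Lambda\int\omega|\hat\phi|^2=\frac\Lambda2\bar{\mathcal E}(\phi).
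$$

Since $\sum_U\phi^2=\delta+N\phi(0)^2$, we conclude that $\beta_k\le\beta$.

Now (A.4) and (A.7), with $t_k\le\rho\beta$, give (3.9). For $U=nV\cap\mathbb Z_*^d$, (A.14) and Parseval's identity show that $\Lambda$ is bounded in $n$, because $|\xi|^{-2}$ is locally integrable.

To prove analyticity, complete the finite sequences $g=(g_j)_{j\ge1}$ in the squared norm $\sum_j(\mathcal E(g_j)+\|Sg_j\|^2)$. The resulting Hilbert space $\mathcal H$ does not depend on $\rho$. Writing $\rho=\sin^2\theta$, the form $q$ becomes

$$
q_\theta(g)=\sum_{j\ge0}\|\cos\theta\,Sg_j-\sin\theta\,Rg_{j+1}\|^2+\sum_{j\ge1}\mathcal E(g_j),\qquad Sg_0=0.
$$

Since $\beta_k\le\beta$, this form is represented on $\mathcal H$ by an operator $M(\theta)$ which is a trigonometric polynomial with bounded operator coefficients. The triangle inequality gives

$$
|\cos\theta|\Big(\sum_j\|Sg_j\|^2\Big)^{1/2}\le(1+\sqrt\beta)\sqrt{q_\theta(g)}.
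$$

Hence $q_\theta$ is coercive, and $M(\theta)$ is invertible, for real $|\theta|<\pi/2$.

Let $\lambda\in\mathcal H$ represent the bounded functional $g\mapsto\langle\ell,Rg_1\rangle$. By (A.3) with $k=0$,

$$
F_N(\sin^2\theta)=N\,(\lambda,M(\theta)^{-1}\lambda)_{\mathcal H},\qquad 0<\theta<\pi/2.
$$

The right side is analytic on $(-\pi/2,\pi/2)$. It is even in $\theta$, as the substitution $g_j\to(-1)^jg_j$ shows. It is therefore an analytic function of $\sin^2\theta$ on $[0,1)$, and so is $D_N(\rho)=D_N(0)(1-\rho-\chi F_N/N)$. ∎

**i) Two examples.**

*Cubes.* Let $V=[-1,1]^d$, $e=e_1$ and $\kappa(t)=\sin t/t$. Expand $1/\omega=\sum_m\hat p^m$. The partial sums are bounded by $2/\omega$, so dominated convergence gives

$$
K^V=2\sum_{m\ge0}A_mB_m^{d-1},\qquad A_m=\frac3\pi\int_{\mathbb R}(\kappa')^2\kappa^m\,dt,\qquad B_m=\frac1\pi\int_{\mathbb R}\kappa^{m+2}\,dt.
$$

Here $A_0=B_0=1$. Let $g_m$ be the density of a sum of $m$ independent variables uniform on $[-1,1]$. It is symmetric and unimodal. For $m\ge1$, Parseval's identity gives

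$$
B_m=\int_{-1}^1g_{m+1}(x)\,dx\in(0,1),\qquad
A_m=3\int_0^1\!\!\int_0^1xx'\,[g_m(x-x')-g_m(x+x')]\,dx\,dx'\ge0,
$$

and $A_1>0$. Hence $K^V$ decreases strictly to $2$ as $d$ increases.

*Nearest neighbor jumps.* With $e=e_1$, the function $\hat p$ is the mean of $d$ independent cosines, and $|s|\le d^{-1/2}$. Thus $\sqrt N\hat p$ and $\sqrt Ns$ have all moments bounded uniformly in $d$, and $\omega\to1$ in measure. The integral $\int\omega^{-r}$ is finite for $d>2r$, and it is nonincreasing in $d$ by Jensen's inequality.

Hölder's inequality therefore allows us to replace $\omega$ by $1$ in the denominators of $\Phi_2$, uniformly in $\rho$:

$$
\Phi_2=\frac{N^2}{(2-\rho)^2(3-\rho)}\int\Big([\hat p(\xi_1)-\hat p(\xi_1+\xi_2)]s(\xi_2)+[\hat p(\xi_2)-\hat p(\xi_1+\xi_2)]s(\xi_1)\Big)^2+o(1).
$$

Each of the four products inside the square has squared norm $N^{-2}$. They are pairwise orthogonal, because $\int\hat p\,s=0$ and because $\hat p$ and $s$ change sign under translation by $(\pi,\dots,\pi)$. So $\Phi_2\to4/((2-\rho)^2(3-\rho))$, and Proposition 2 gives (3.8).

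## References

[1] A. Asselah, R. Brito, J. L. Lebowitz, J. Stat. Phys. **87**, 1131 (1997); arXiv:cond-mat/9809175.

[2] C. Kipnis, S. R. S. Varadhan, Comm. Math. Phys. **104**, 1 (1986).

[3] H. Spohn, J. Stat. Phys. **59**, 1227 (1990); *Large Scale Dynamics of Interacting Particles*, Springer, 1991.

[4] J. Quastel, Comm. Pure Appl. Math. **45**, 623 (1992).

[5] S. R. S. Varadhan, Regularity of self-diffusion coefficient, in *The Dynkin Festschrift*, Birkhäuser, 1994.

[6] C. Landim, S. Olla, S. R. S. Varadhan, Comm. Math. Phys. **224**, 307 (2001).

[7] J. Mason, R. L. Jack, M. Bruna, arXiv:2203.01038.

[8] K. Nakazato, K. Kitahara, Prog. Theor. Phys. **64**, 2261 (1980).

[9] R. A. Tahir-Kheli, R. J. Elliott, Phys. Rev. B **27**, 844 (1983); H. van Beijeren, R. Kutner, Phys. Rev. Lett. **55**, 238 (1985); S. Pigeon, K. Fogelmark, B. Söderberg, G. Mukhopadhyay, T. Ambjörnsson, arXiv:1712.03996.

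[10] C. Landim, J. Quastel, M. Salmhofer, H. T. Yau, Comm. Math. Phys. **244**, 455 (2004); arXiv:math/0201317.

[11] C. Arita, P. L. Krapivsky, K. Mallick, arXiv:1711.10616.

[12] S. Sethuraman, S. R. S. Varadhan, H. T. Yau, Comm. Pure Appl. Math. **53**, 972 (2000).

[13] M. Hoffmann-Ostenhof, T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977).
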